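\documentclass[11pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Analytic vectors of $\mathbf{B}_e$ over $p$-adic Lie extensions]{The analytic vectors of $\mathbf{B}_e$ over an arbitrary $p$-adic Lie extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fB}{\mathbf{B}}
\newcommand{\Bdr}{\fB_{\mathrm{dR}}}
\newcommand{\Bcris}{\fB_{\mathrm{cris}}}
\newcommand{\Wdr}{W_{\mathrm{dR}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
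\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}
\begin{abstract}
We study the derived locally analytic vectors of Fontaine's ring $\fB_e$ along an arbitrary infinitely ramified $p$-adic Lie extension. In degree zero they are the regular functions on a homogeneous space, in degree one they are infinite dimensional, and in higher degrees they vanish. We compute the analytic cohomology of the degree one term. It is given by the Betti numbers of the Galois group when its Lie algebra is reductive, but it can be infinite dimensional in general. The main input is that the locally analytic sections of any equivariant vector bundle on the Fargues--Fontaine curve form a finite dimensional space.
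\end{abstract}
\maketitle

\section*{Introduction}
Fix a finite extension $K/\QQ_p$ and an infinitely ramified Galois extension $K_\infty/K$ whose Galois group $\Gamma$ is a $p$-adic Lie group. Put $H:=G_{K_\infty}$ and $\frg:=\Lie\Gamma$. Since $\widehat{K}_\infty$ is perfectoid, little is lost when a module over a period ring is replaced by its $H$-invariants. Berger and Colmez \cite{BC16} proposed to decomplete these invariants by taking locally analytic vectors for $\Gamma$. What is lost in this second step is measured by derived functors. For a Banach representation $Z$ of $\Gamma$ they are $Z^{R^ila}:=H^i_{cts}(\Gamma,C^{an}(\Gamma,Z))$, with $Z^{R^0la}=Z^{la}$, and for a union of Banach spaces one takes the colimit. They are modules over the locally analytic distribution algebra of $\Gamma$, and $H^i_{an}(\Gamma,-)$ denotes $\operatorname{Ext}^i(\QQ_p,-)$ over this algebra. Section \ref{sec:analytic} contains our precise conventions.

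For semilinear $\widehat{K}_\infty$-representations the higher locally analytic vectors vanish. This was shown by Porat \cite{Por24} and Gao--Porat--Poyeton \cite{GPP26}, following a method of Pan \cite{Pan22}. The ring $\fB_e=\Bcris^{\varphi=1}$ behaves differently. For the cyclotomic extension, Porat proved $\fB_e^{H,la}=\QQ_p$ \cite[Proposition 4.8, Remark 4.9]{Por24}, extending a computation in \cite[\S3.3]{BC16}. For the same extension, Steingart \cite[Theorem 1]{Ste24} proved that $R=\fB_e^{H,R^1la}$ is non-zero, with $\dim H^0_{an}(\Gamma,R)=[K:\QQ_p]$ and no higher analytic cohomology. He points out at the end of \cite[\S4]{Ste24} that already for Lubin--Tate extensions there might be derived analytic vectors beyond degree one, and leaves this case open.

We treat all extensions $K_\infty/K$. A $\fB_e$-representation is a finite free $\fB_e$-module with a continuous semilinear action of $G_K$.

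\begin{introtheorem}[see Theorems \ref{thm:vanishing}, \ref{thm:nonvanishing}, \ref{thm:cohomology} and \ref{thm:example}]\label{thm:1}
Put $A:=\fB_e^{H,la}$ and $R:=\fB_e^{H,R^1la}$.
\begin{enumerate}[(i)]
\item For every $\fB_e$-representation $W\neq0$ the space $W^{H,R^1la}$ is infinite dimensional, and $W^{H,R^ila}=0$ for $i\geq2$. In particular $R\neq0$.
\item We have $H^i_{an}(\Gamma,R)\cong H^{i+2}(\Gamma,A)$ for $i\geq1$, and an exact sequence
$$0\to H^1(\Gamma,A)\to H^1(G_K,\QQ_p)\to H^0_{an}(\Gamma,R)\to H^2(\Gamma,A)\to0.$$
\item Suppose that $\frg$ is reductive, or more generally a product of a semisimple and a nilpotent Lie algebra. With $b_i:=\dim H^i(\Gamma,\QQ_p)$ we have
$$\dim H^i_{an}(\Gamma,R)=\begin{cases}[K:\QQ_p]+1-b_1+b_2&\text{if }i=0,\\ b_{i+2}&\text{if }i\geq1.\end{cases}$$
\item If $\frg$ is solvable, all $H^i_{an}(\Gamma,R)$ are finite dimensional. On the other hand, for every $p$ there is an extension $K_\infty/K$ with $\dim\Gamma=10$ for which $H^0_{an}(\Gamma,R)$ is infinite dimensional.
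\end{enumerate}
\end{introtheorem}

If $\Gamma$ is abelian of dimension $d$, as in the Lubin--Tate case, the numbers in (iii) are $[K:\QQ_p]+\binom{d-1}{2}$ and $\binom{d}{i+2}$. For $d=1$ these are the numbers in Steingart's theorem. The ramification hypothesis is necessary, since otherwise $\fB_e^H=\QQ_p$ (Lemma \ref{lem:constants}).

The vanishing in (i) and part (ii) are the easier statements. They come from the fundamental exact sequence, used as in \cite[\S5]{Ste24}, together with the vanishing theorem quoted above. The rest depends on understanding locally analytic vectors in degree zero. In general $A$ is much larger than $\QQ_p$ (Example \ref{ex:LT}). We control it by the following theorem, in which $X$ is the Fargues--Fontaine curve and $s$ is the dimension of the inertia subgroup of $\Gamma$.

\begin{introtheorem}[see Theorems \ref{thm:finite} and \ref{thm:homogeneous}]\label{thm:2}\
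\begin{enumerate}[(i)]
\item Let $\mu\geq0$ and let $\cE$ be a $G_K$-equivariant vector bundle on $X$ of rank $h$ with slopes at most $\mu$. Then
$$\dim_{\QQ_p}H^0(X,\cE)^{H,la}\leq h\binom{\lceil(s+1)\mu\rceil+s}{s}.$$
In particular, if $W$ is a $\fB_e$-representation, every locally analytic vector of $W^H$ lies in a finite dimensional representation of $\Gamma$.
\item There are a linear algebraic group $\bG$ over $\QQ_p$, a continuous homomorphism $\Gamma\to\bG(\QQ_p)$ and a quasi-affine homogeneous $\bG$-variety $Y$ of dimension at most $s$ such that $A\cong\cO(Y)$ equivariantly.
\end{enumerate}
\end{introtheorem}

The idea for (i) is the following. The Sen operator kills $\widehat{K}_\infty^{la}$, so a lift of it can be divided by a uniformiser at the point $\infty\in X$. This enlarges the trivial bundle on the Lie algebra of inertia to a bundle of degree one. Sen's theorem on the Lie algebra of inertia says exactly that the new bundle is $\cO(1/s)$. Differential operators of order $j$ therefore gain slope $j/s$, and a degree count shows that only boundedly many sections can have independent jets. This is modelled on the classical finiteness arguments for formal neighbourhoods with ample normal bundle \cite{Har68}, \cite{Bos01}. The passage from (i) to (ii) uses Siegel's counting argument for fields of meromorphic functions \cite{Sie55}.

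It is observed in the introduction of \cite{Ste24} that almost $\CC_p$-representations can behave very differently from one another under these functors. We obtain an exact criterion, which does not depend on $K_\infty$.

\begin{introtheorem}[see Theorem \ref{thm:almost}]
Let $Z$ be an almost $\CC_p$-representation of $G_K$. Then $Z^{H,R^ila}=0$ for $i\geq2$. Moreover $Z^{H,R^1la}=0$ if and only if the coherent sheaf attached by Fontaine to the effective quotient of $Z$ has no slope in $(0,\infty)$.
\end{introtheorem}

\section{Notation and preliminaries}
We keep the notation of the introduction. Let $I_K\subset G_K$ be the inertia group and $\fri\subset\frg$ the Lie algebra of its image, so that $s=\dim\fri\geq1$. For a finite subextension $L/K$ of $K_\infty$ put $\Gamma_L:=\Gal(K_\infty/L)$. Group cohomology is continuous. Dimensions and tensor products of vector spaces are over $\QQ_p$ unless indicated.

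\subsection{The curve}
Let $X$ be the schematic Fargues--Fontaine curve attached to $\QQ_p$ and $\CC_p^\flat$, with function field $\cK=\Frac\fB_e$. We use the following results of \cite{FF18}.
\begin{enumerate}[label=(C\arabic*)]
\item We have $X\setminus\{\infty\}=\Spec\fB_e$, and $\fB_e$ is a principal ideal domain with unit group $\QQ_p^\times$. A vector bundle $\cE$ is the same as a pair $(W,M)$ of a finite free $\fB_e$-module $W$ and a $\Bdr^+$-lattice $M$ in $\Wdr:=\Bdr\otimes_{\fB_e}W$. Its cohomology is that of the complex $W\to\Wdr/M$.
\item Every vector bundle is a direct sum of stable bundles $\cO(\lambda)$, $\lambda\in\QQ$. We have $H^0(X,\cO(\lambda))=0$ exactly for $\lambda<0$, and $H^1(X,\cO(\lambda))=0$ for $\lambda\geq0$. Tensor products of semistable bundles are semistable.
\item The only $G_K$-stable ideals of $\fB_e$ are $0$ and $\fB_e$, since $\infty$ is the only closed point with finite orbit.
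\end{enumerate}
For $E\subset\CC_p$ finite over $\QQ_p$, the curve $X_E=X\otimes E$ is integral and has a distinguished point $\infty_E$ with complement $\Spec\fB_{e,E}$, where $\fB_{e,E}\subset E\otimes\fB_e$. The analogues of (C1) and (C2) hold, pull-back and push-forward along $X_E\to X$ preserve semistability, and there is the fundamental exact sequence
\begin{equation}\label{eq:fundamental}
0\to E\to\fB_{e,E}\to\Bdr/\Bdr^+\to0.
\end{equation}

An equivariant bundle is a pair $\cE=(W,M)$ with $W$ a $\fB_e$-representation and $M$ stable under $G_K$. Then $H^0(X,\cE)$ is a Banach representation. Every $\fB_e$-representation $W$ admits a stable lattice $M$. It is the union, along closed embeddings, of the spaces $H^0(X,\cE(n\infty))$, where $\cE(n\infty)=(W,t^{-n}M)$.

\subsection{Galois cohomology}
\begin{lem}\label{lem:constants}
For every open subgroup $I'\subset I_K$ we have $\cK^{I'}=\QQ_p$.
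\end{lem}
\begin{proof}
Let $P_0$ be the completion of $\QQ_p^{nr}$. Then $P=\Bdr^{I'}$ is a finite extension of $P_0$, and $P\otimes_{P_0}\Bcris\to\Bdr$ is injective \cite{Fon94}. Hence $P\cap\Frac\Bcris=P_0$. If $a=\lambda b$ with $\lambda\in P_0$ and non-zero $a,b\in\fB_e$, then applying $\varphi$ gives $\varphi(\lambda)=\lambda$.
\end{proof}

\begin{lem}\label{lem:GK}\
\begin{enumerate}[(i)]
\item We have $H^i(G_K,\Bdr/\Bdr^+)=0$ for all $i$. Hence for $E\subset K$ we have $H^i(G_K,\fB_{e,E})=H^i(G_K,E)$, which has $E$-dimension $[K:\QQ_p]+1$ for $i=1$ and vanishes for $i\geq2$.
\item Let $\cE=(W,M)$ be an equivariant bundle of rank $h$ with positive slopes. Then $H^1(G_K,H^0(X,\cE))$ and $H^1(G_K,W)$ have dimension at least $h[K:\QQ_p]$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Tate's theorem that $\CC_p(n)$ has no cohomology for $n\neq0$, from \eqref{eq:fundamental}, and from local class field theory and duality. In (ii) we have $H^1(X,\cE)=0$, so the cohomology of $H^0(X,\cE)$ is that of the $B$-pair $(W,M)$. It is finite dimensional and concentrated in degrees $0,1,2$, with Euler characteristic $-h[K:\QQ_p]$ (\cite{Liu08}, \cite[Appendix]{Nak13}). For $n\gg0$ the Sen operator of $t^{-n-1}M/t^{-n}M$ is invertible, so this module has no cohomology. Thus $W$ has the same cohomology as $H^0(X,\cE(n\infty))$ for $n\gg0$.
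\end{proof}

\begin{lem}\label{lem:H}
The following representations of $G_K$ are $H$-acyclic, that is, they have no $H$-cohomology in positive degrees:
\begin{enumerate}[(i)]
\item $\Bdr^+$-modules of finite length with a continuous semilinear action;
\item $H^0(X,\cE)$ for an equivariant bundle $\cE$ with positive slopes;
\item $\fB_e$-representations.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is almost \'etale descent over the perfectoid field $\widehat K_\infty$. In (ii) the Harder--Narasimhan filtration reduces us to $\cE$ semistable of slope $a/b>0$. Let $E/\QQ_p$ be unramified of degree $b$. Restriction to an open subgroup is injective on cohomology, so we may assume $E\subset K$. The pull-back of $\cE$ to $X_E$ is then $\cO(a\infty_E)\otimes_EV$ for a finite dimensional $E$-linear representation $V$, and its space of sections is $E\otimes H^0(X,\cE)$. For $a>0$ the space of sections of such a bundle has vanishing $H^1$ over any perfectoid field, by \cite[Proposition 7.1.2]{FF18} (compare \cite[Lemma 1.1]{Ste24}). It is an extension of a module as in (i) by $V$, and $H$ has $p$-cohomological dimension at most one by tilting. So the higher cohomology vanishes too. Part (iii) follows by passing to the union.
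\end{proof}

\begin{lem}\label{lem:admissible}
Let $V$ be a finite dimensional $p$-adic representation of $G_K$. Then $H^1(H,V)$ is an admissible Banach representation of $\Gamma$, and for $n\geq1$ there is an exact sequence of Banach representations
$$0\to V^H\to H^0(X,\cO(n\infty)\otimes V)^H\to(t^{-n}\Bdr^+/\Bdr^+\otimes V)^H\to H^1(H,V)\to0.$$
\end{lem}
\begin{proof}
The space $\Pi=H^1(H,V)$ is the quotient of the Banach space of cocycles by a finite dimensional subspace. The sequence is exact by Lemma \ref{lem:H}. Its maps are continuous, so $\Gamma$ acts continuously on $\Pi$. Let $T\subset V$ be a stable lattice. The image $\Pi^\circ$ of $H^1(H,T)$ is an open bounded lattice in $\Pi$, and $\Pi^\circ/p$ is a subquotient of $H^1(H,T/p)$. For every $L$ the groups $H^1(G_L,T/p)$ and $H^2(\Gamma_L,(T/p)^H)$ are finite, so $H^1(H,T/p)^{\Gamma_L}$ is finite by Hochschild--Serre. Thus $H^1(H,T/p)$ is an admissible smooth representation, and so is its subquotient $\Pi^\circ/p$.
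\end{proof}

\section{Analytic vectors and Sen theory}\label{sec:analytic}
\subsection{Derived analytic vectors}
We use the solid formalism of \cite{RJRC22}, \cite{RJRC23} as recalled in \cite[\S\S2--3]{Ste24}. Banach spaces, and countable unions of them along closed embeddings, are identified with the associated solid vector spaces. Exact sequences of Banach spaces remain exact, and condensed cohomology of a Banach representation is computed by continuous cochains. In particular Lemma \ref{lem:H} holds in the condensed sense. Dimensions and cohomology groups $H^i(\Gamma,-)$ refer to the value at the point, which is an exact functor.

For a solid representation $Z$ of $\Gamma$ put
$$Z^{Rla}:=\mathbf{R}\Gamma_{\mathrm{cond}}\bigl(\Gamma,Z\otimes^{\mathbb L}_{\QQ_{p,\blacksquare}}C^{an}(\Gamma,\QQ_p)\bigr).$$
Its cohomology objects are the $Z^{R^ila}$, and we call $Z$ \emph{la-acyclic} if they vanish for $i\geq1$. We need four known facts.
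\begin{enumerate}[label=(A\arabic*)]
\item The functor $(-)^{Rla}$ commutes with colimits. If $Z$ is a Banach representation, then $Z^{Rla}=\varinjlim_nC_n^\bullet$ for complexes $C_n^\bullet$ of Banach spaces, namely the cochain complexes attached to the Banach steps of $C^{an}(\Gamma,Z)$. Evaluation at the point gives the classical derived analytic vectors.
\item The map $Z^{Rla}\to Z$ induces an isomorphism on condensed $\Gamma$-cohomology. The $Z^{R^ila}$ are locally analytic, and for locally analytic representations $H^j_{an}(\Gamma,-)=H^j(\Gamma,-)$ (see \cite{RJRC23}, in particular Theorem 6.3.4).
\item Admissible Banach representations are la-acyclic \cite[Proposition 4.48]{RJRC22}.
\item If $N$ is a union of finite dimensional representations, then $N^{la}=N$ and $H^j(\Gamma,N)=H^j(\frg,N)^\Gamma$ \cite{Laz65}.
\end{enumerate}

\begin{lem}\label{lem:baire}
Let $Z$ be a Banach representation of $\Gamma$. If $Z^{R^ila}(*)=0$, then $Z^{R^ila}=0$.
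\end{lem}
\begin{proof}
Fix $n$ and let $N\subset C_n^i$ be the Banach space of cocycles. For $m\geq n$ let $P_m$ be the Banach space of pairs $(z,b)\in N\times C_m^{i-1}$ with $z=db$ in $C_m^i$. By assumption the images of the projections $P_m\to N$ cover $N$. By Baire's theorem one image is not meagre, so that projection is surjective by the open mapping theorem. Every continuous map from a profinite set to $N$ then lifts to $P_m$. Hence $C_n^\bullet\to C_m^\bullet$ is zero on condensed $H^i$.
\end{proof}

\begin{prop}\label{prop:acyclic}
If $Z$ is a $\Bdr^+$-module of finite length with a continuous semilinear action of $G_K$, then $Z^H$ is la-acyclic.
\end{prop}
\begin{proof}
The classical higher analytic vectors of $Z^H$ vanish by \cite[Theorem 2.1, Corollary 2.2]{GPP26}; see also \cite[Remark 5.7]{Por24}. Now apply Lemma \ref{lem:baire}.
\end{proof}

This also answers the question in the last remark of \cite{Ste24}.

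\subsection{The Sen operator}
For a finite free $\Bdr^+$-representation $M$ of $G_K$ put $M^{pa}:=\varprojlim_m(M/t^mM)^{H,la}\subset M^H$, and let $\cB:=(\Bdr^+)^{pa}$. The Lie algebra $\frg$ acts on $\cB$ by derivations, and compatibly on the $\cB$-module $M^{pa}$. The next lemma is contained in \cite{GPP26}; we recall the short argument.

\begin{lem}\label{lem:pa}
The map $M^{pa}\to(M/tM)^{H,la}$ is surjective, and $M^{pa}$ has a $\cB$-basis which is a $\Bdr^+$-basis of $M$. In particular there is a generator $\tau\in\cB$ of $t\Bdr^+$ with $\cB/\tau\cB=\widehat K_\infty^{la}$.
\end{lem}
\begin{proof}
The transition maps in the limit are surjective by Lemma \ref{lem:H} and Proposition \ref{prop:acyclic}. The space $(M/tM)^{H,la}$ contains a $\CC_p$-basis of $M/tM$ by \cite[Th\'eor\`emes 1.1 and 3.4]{BC16}. A lift of it to $M^{pa}$ is a basis of $M$. If a free module has a basis of locally analytic vectors, its locally analytic vectors are those with locally analytic coordinates \cite[Proposition 2.3]{BC16}. Applying this modulo each $t^m$ shows that the lift is a $\cB$-basis of $M^{pa}$. For the last claim take $M=t\Bdr^+$ and $M=\Bdr^+$.
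\end{proof}

Fix a basis $\nabla_1,\dots,\nabla_s$ of $\fri$.

\begin{thm}[Sen, Berger--Colmez]\label{thm:sen}
There are $\theta_1,\dots,\theta_s\in\widehat K_\infty^{la}$, linearly independent over $\QQ_p$, such that $\sum_i\theta_i\nabla_i(f)=0$ for all $f\in\widehat K_\infty^{la}$.
\end{thm}
\begin{proof}
Let $\Theta\in(\CC_p\otimes\frg)^{G_K}$ be the Sen operator. By \cite[Theorems 11 and 12]{Sen80}, $\fri$ is the smallest $\QQ_p$-subspace of $\frg$ whose $\CC_p$-span contains $\Theta$. So $\Theta=\sum\theta_i\nabla_i$ with linearly independent $\theta_i$. By invariance of $\Theta$ the $\theta_i$ span a finite dimensional representation of $\Gamma$, hence lie in $\widehat K_\infty^{la}$. That $\Theta$ annihilates $\widehat K_\infty^{la}$ is proved in \cite[\S6]{BC16}.
\end{proof}

\section{Analytic sections of equivariant vector bundles}\label{sec:finite}
In this section $\cE=(W,M)$ is an equivariant bundle of rank $h$ whose slopes are at most $\mu$, where $\mu\geq0$.

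\subsection{Bundles of differential operators}
Choose lifts $\tilde\theta_i\in\cB$ of the $\theta_i$ and define elements of $\cB[1/\tau]\otimes\fri$ by
$$\partial_1:=\tau^{-1}\sum_i\tilde\theta_i\nabla_i,\qquad\partial_i:=\nabla_i\quad(2\leq i\leq s).$$
They act on $\cB[1/\tau]$ as derivations. By Theorem \ref{thm:sen} and Lemma \ref{lem:pa} \emph{they preserve $\cB$}. Since $\tilde\theta_1$ is a unit of $\Bdr^+$, they form a basis of $\Bdr\otimes\fri$. Let $\cN$ be the vector bundle $(\fB_e\otimes\fri,\bigoplus_i\Bdr^+\partial_i)$.

\begin{lem}\label{lem:normal}
We have $\cN\cong\cO(1/s)$.
\end{lem}
\begin{proof}
The bundle $\cN$ contains $\cO\otimes\fri$ with quotient of length one, so it has rank $s$ and degree one. A morphism $\cN\to\cO$ is determined by its restriction to $\cO\otimes\fri$, which is a linear form $\ell\colon\fri\to\QQ_p$. The condition $\ell(\partial_1)\in\Bdr^+$ says $\sum\theta_i\ell(\nabla_i)=0$, and this forces $\ell=0$. So $\Hom(\cN,\cO)=0$, and by (C2) every stable summand of $\cN$ has positive degree. Hence there is only one summand.
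\end{proof}

Let $U_j$ be the space of elements of degree at most $j$ in the enveloping algebra $U(\fri)$. An element $D=\sum\lambda\otimes u$ of $\Wdr^\vee\otimes U_j$ defines a map $M^{pa}\to\Bdr$ by $D(v):=\sum\lambda(uv)$. The maps $H^0(X,\cE)\to M/t^mM$ are continuous and equivariant, so $H^0(X,\cE)^{H,la}$ is a $\frg$-submodule of $M^{pa}$.

\begin{prop}\label{prop:jets}
There are vector bundles $0=\cD_{-1}\subset\cD_0\subset\cD_1\subset\cdots$ on $X$ with $\cD_j|_{\Spec\fB_e}=W^\vee\otimes U_j$ such that:
\begin{enumerate}[(i)]
\item $\cD_j/\cD_{j-1}\cong\cE^\vee\otimes\Sym^j\cN$, and all slopes of this bundle are at least $j/s-\mu$;
\item for $v\in H^0(X,\cE)^{H,la}$ the map $D\mapsto D(v)$ is a morphism $\cD_j\to\cO$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w_1,\dots,w_h$ be a basis as in Lemma \ref{lem:pa}, with dual basis $w_k^*$. Put
$$P:=\Hom_{\cB}(M^{pa},\cB[1/\tau])=\bigoplus_k\cB[1/\tau]w_k^*\subset\Wdr^\vee.$$
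The Lie algebra $\fri$ acts on $P$ by $(\nabla\lambda)(v)=\nabla(\lambda(v))-\lambda(\nabla v)$. An element $\partial=\sum b_i\nabla_i$ of $\cB[1/\tau]\otimes\fri$ defines a map $P\otimes U_j\to P\otimes U_{j+1}$ by
$$\partial(\lambda\otimes u):=\sum_ib_i\bigl((\nabla_i\lambda)\otimes u+\lambda\otimes\nabla_iu\bigr).$$
Then $(\partial D)(v)=\partial(D(v))$ for $v\in M^{pa}$. The symbol of $\partial D$ in $P\otimes\Sym^{j+1}\fri$ is $\partial$ times the symbol of $D$. For $\alpha\in\ZZ_{\geq0}^s$ put
$$D_{k,\alpha}:=\partial_1^{\alpha_1}\cdots\partial_s^{\alpha_s}(w_k^*\otimes1).$$
This element has symbol $w_k^*\otimes\partial^\alpha$. It maps $M^{pa}$ into $\cB$, because the $\partial_i$ preserve $\cB$.

Looking at symbols, we see that the $D_{k,\alpha}$ with $|\alpha|\leq j$ form a basis of $\Wdr^\vee\otimes U_j$. Let $\cD_j$ be given by $W^\vee\otimes U_j$ and the $\Bdr^+$-lattice spanned by this basis. The symbol map gives the isomorphism in (i). The bound on slopes holds because $\Sym^j\cN$ is semistable of slope $j/s$, by Lemma \ref{lem:normal} and (C2).

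For $v$ as in (ii), the map $D\mapsto D(v)$ is $\Bdr$-linear. It sends $W^\vee\otimes U_j$ into $\fB_e$, since $uv\in W$ for all $u\in U(\fri)$. It sends each $D_{k,\alpha}$ into $\cB\subset\Bdr^+$. This proves (ii).
\end{proof}

\subsection{The dimension bound}
Let $V\subset H^0(X,\cE)^{H,la}$ be any $\QQ_p$-subspace of finite dimension $r$. Proposition \ref{prop:jets} gives compatible morphisms $\cD_j\to\cO\otimes V^*$. Let $\cI_j$ be the image of $\cD_j$ and $r_j$ the rank of $\cI_j/\cI_{j-1}$.

\begin{prop}\label{prop:degree}
We have $\sum_jr_j=r$ and $\sum_jjr_j\leq s\mu r$.
\end{prop}
\begin{proof}
Let $v_1,\dots,v_r$ be a basis of $V$. Suppose that all $\cI_j$ have rank less than $r$. Then there are $f_1,\dots,f_r\in\fB_e$, not all zero, with $\sum_if_i\cdot uv_i=0$ in $W$ for all $u\in U(\fri)$. For $\nabla\in\fri$ near $0$ we have $\exp(\nabla)v_i=\sum_n\nabla^nv_i/n!$ in $H^0(X,\cE)$, and multiplication by $f_i$ is continuous on $W$. Hence there is an open subgroup $I'\subset I_K$ with
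$$\sum_if_i\cdot g(v_i)=0\qquad\text{for all }g\in I'.$$
The solutions $(f_i)\in\cK^r$ of this system form a non-zero $\cK$-subspace which is stable under the coordinatewise action of $I'$. Its reduced echelon basis is unique, so it has entries in $\cK^{I'}=\QQ_p$ (Lemma \ref{lem:constants}). The equation for $g=1$ now contradicts the independence of the $v_i$. Thus $\cI_n$ has rank $r$ for some $n$, which is the first claim.

As a subsheaf of a trivial bundle, $\cI_n$ has degree at most zero. The coherent sheaf $\cI_j/\cI_{j-1}$ is a quotient of $\cD_j/\cD_{j-1}$. So its torsion-free quotient has degree at least $r_j(j/s-\mu)$, and its torsion has non-negative degree. Therefore
$$0\geq\deg\cI_n=\sum_{j\leq n}\deg(\cI_j/\cI_{j-1})\geq\sum_jr_j(j/s-\mu).\qedhere$$
\end{proof}

\begin{lem}\label{lem:counting}
Let $e\geq1$ and $k\geq0$ be integers with $s\mu\leq ke/(e+1)$. If $r_j\leq h\binom{j+e-1}{e-1}$ for all $j$, then $r\leq h\binom{k+e}{e}$.
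\end{lem}
\begin{proof}
Put $a=ke/(e+1)$. There are $\binom{k+e}{e}$ monomials of degree at most $k$ in $e$ variables. Their average degree is $a$, as one sees by homogenising and using the symmetry in $e+1$ variables. By Proposition \ref{prop:degree},
\begin{align*}
(k+1-a)r&\leq\sum_j(k+1-j)r_j\\
&\leq\sum_{j\leq k}(k+1-j)\,h\binom{j+e-1}{e-1}=(k+1-a)\,h\binom{k+e}{e}.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:finite}
We have
$$\dim H^0(X,\cE)^{H,la}\leq h\binom{\lceil(s+1)\mu\rceil+s}{s}.$$
For every $\fB_e$-representation $W$, the space $W^{H,la}$ is the union of the finite dimensional $\Gamma$-stable subspaces of $W^H$.
\end{thm}
\begin{proof}
For every $V$ as above, $r_j$ is at most the rank $h\binom{j+s-1}{s-1}$ of $\cD_j/\cD_{j-1}$. Apply Lemma \ref{lem:counting} with $e=s$ and $k=\lceil(s+1)\mu\rceil$. The second claim follows from the first, applied to all $\cE(n\infty)$, and from (A4).
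\end{proof}

\section{Computation of the analytic vectors of $\fB_e$}
Put $A:=\fB_e^{H,la}$ and $A_n:=H^0(X,\cO(n\infty))^{H,la}$. The $A_n$ are finite dimensional, their union is $A$, and $A_nA_m\subset A_{n+m}$. The Lie algebra $\frg$ acts by derivations on $F:=\Frac A\subset\cK$. Let $e\leq s$ be the dimension over $F$ of the $F$-span of the image of $\fri$ in $\operatorname{Der}(F)$.

\subsection{A homogeneous space}
\begin{prop}\label{prop:siegel}
The field $F$ is finitely generated over $\QQ_p$, of transcendence degree $e$.
\end{prop}
\begin{proof}
If $e=0$, every element of $A$ is fixed by an open subgroup of $I_K$, so $A=\QQ_p$ by Lemma \ref{lem:constants}. Let $e\geq1$ and number the $\nabla_i$ so that $\nabla_1,\dots,\nabla_e$ are $F$-linearly independent in $\operatorname{Der}(F)$. By the Leibniz rule, the $F$-span of the operators on $F$ coming from $U_j$ is generated, modulo that of $U_{j-1}$, by the ordered monomials of degree $j$ in $\nabla_1,\dots,\nabla_e$.

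Take $\cE=\cO(n\infty)$ and $V=A_n$ in Section \ref{sec:finite}. The generic fibre of $\cI_j$ is the $\cK$-span of the maps $u\colon V\to\cK$ for $u\in U_j$. Hence $r_j\leq\binom{j+e-1}{e-1}$, and Lemma \ref{lem:counting} with $k=2sn$ gives
$$\dim A_n\leq\binom{2sn+e}{e}.$$

Choose $m\geq1$ and $x_1,\dots,x_e\in A_m$ with $\det(\nabla_ix_j)_{i,j\leq e}\neq0$. The $x_j$ are algebraically independent. Put $F_0=\QQ_p(x_1,\dots,x_e)$. If $y_1,\dots,y_N\in A_{m'}$ are linearly independent over $F_0$, then the products $x^\alpha y_i$ with $|\alpha|\leq n$ are linearly independent elements of $A_{nm+m'}$. So
$$N\binom{n+e}{e}\leq\binom{2s(nm+m')+e}{e}$$
for all $n$, which gives $N\leq(2sm)^e$. Thus the domain $F_0A$ is finite dimensional over $F_0$. It is therefore a field, and equals $F$.
\end{proof}

Choose $m$ such that the algebra $A'$ generated by $A_m$ has fraction field $F$. Let $\bG$ be the Zariski closure of the image of $\Gamma$ in $\operatorname{GL}(A_m)$. A $\Gamma$-stable subspace of an algebraic representation of $\bG$ is $\bG$-stable. Applied to the kernel of $\Sym A_m\to A'$, this shows that $\bG$ acts on $\Spec A'$.

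Let $Y\subset\Spec A'$ be the open set of smooth points at which $\frg$ spans the tangent space. It is non-empty by Proposition \ref{prop:siegel}. The radical ideal $J\neq0$ of its complement is $\Gamma$-stable, so $Y$ is $\bG$-stable. By (C3) we have
\begin{equation}\label{eq:unit}
J\fB_e=\fB_e.
\end{equation}
A non-zero element of $\cK$ which is algebraic over $\QQ_p$ is a unit of the normal ring $\fB_e$, hence lies in $\QQ_p$. So $Y$ is geometrically irreducible. The action of $\frg$ factors through $\Lie\bG$, so all geometric orbits of $\bG^\circ$ on $Y$ are open. Hence $Y$ is homogeneous under $\bG^\circ$. In particular it has no $\Gamma$-stable closed subsets other than $\emptyset$ and $Y$.

\begin{thm}\label{thm:homogeneous}
We have $A=\cO(Y)$. More generally, let $W$ be a $\fB_e$-representation such that
\begin{equation}\label{eq:finiterank}
\dim_F F\otimes_AW^{H,la}<\infty.
\end{equation}
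Then $W^{H,la}=H^0(Y,\cW)$ for a coherent sheaf $\cW$ on $Y$ with compatible actions of $\Gamma$ and $\frg$.
\end{thm}
\begin{proof}
Choose a finite dimensional $\Gamma$-stable subspace $V\subset W^{H,la}$ which spans $F\otimes_AW^{H,la}\subset\cK\otimes_{\fB_e}W$. For $W=\fB_e$ take $V=\QQ_p$. Let $\cW$ be the sheaf on $Y$ attached to the finitely generated torsion-free $A'$-module $A'V\subset W$. If $V\subset V_1\subset W^{H,la}$ with $V_1$ finite dimensional and $\Gamma$-stable, then the support of $A'V_1/A'V$ meets $Y$ in a proper closed $\Gamma$-stable subset, which must be empty. By Theorem \ref{thm:finite} we get $W^{H,la}\subset H^0(Y,\cW)$.

Conversely let $w\in H^0(Y,\cW)$. Then $J^Nw\subset A'V$ for some $N$, so $w\in W^H$ by \eqref{eq:unit}. The module $A'V$ is a quotient of $A'\otimes V$ by a $\Gamma$-stable subspace. Hence $\cW$ is equivariant for the Zariski closure of the image of $\Gamma$ in $\operatorname{GL}(A_m\oplus V)$. An algebraic group acts locally finitely on the sections of an equivariant coherent sheaf. So $w$ lies in a finite dimensional $\Gamma$-stable subspace of $W^H$, and is locally analytic.
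\end{proof}

\begin{ex}\label{ex:LT}
Let $K_\infty/K$ be the Lubin--Tate extension for a uniformiser $\pi$ of $K$, with character $\chi_{LT}$. By Theorem \ref{thm:finite}, $\overline{\QQ}_p\otimes A$ is the sum of its generalised eigenspaces. A character $\delta$ of $\Gamma$ occurs exactly if $D_{\mathrm{cris}}(\delta^{-1})^{\varphi=1}\neq0$. By the classification of crystalline characters this means
$$\delta=\prod_\iota(\iota\circ\chi_{LT})^{k_\iota}\qquad\text{with }k_\iota\in\ZZ\text{ and }\prod_\iota\iota(\pi)^{k_\iota}=1,$$
where $\iota$ runs through the embeddings of $K$. These characters form a group $\Lambda$, so eigenvectors are units in the domain $\overline{\QQ}_p\otimes A$. The generalised eigenspace of the trivial character is $\overline{\QQ}_p$, because $(A/\QQ_p)^\Gamma=0$ by Lemma \ref{lem:GK}. Hence $\overline{\QQ}_p\otimes A\cong\overline{\QQ}_p[\Lambda]$. For $K/\QQ_p$ unramified and $\pi=p$ this is a ring of Laurent polynomials in $[K:\QQ_p]-1$ variables.
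\end{ex}

\subsection{Lie algebra cohomology}
\begin{lem}\label{lem:cramer}
If every continuous character $G_K\to\QQ_p^\times$ factors through $\Gamma$, then \eqref{eq:finiterank} holds for every $\fB_e$-representation $W$.
\end{lem}
\begin{proof}
Let $W'$ be the $\fB_e$-span of $W^{H,la}$. It is $G_K$-stable and free, say of rank $n$. As $\fB_e^\times=\QQ_p^\times$, the group $G_K$ acts on a generator $\omega$ of $\bigwedge^nW'$ by a continuous character, which factors through $\Gamma$. For $w_1,\dots,w_n\in W^{H,la}$ write $w_1\wedge\dots\wedge w_n=a\omega$. By Theorem \ref{thm:finite}, $a$ lies in a finite dimensional $\Gamma$-stable subspace of $\fB_e^H$, so $a\in A$. By Cramer's rule, any $n$ elements of $W^{H,la}$ which are independent over $\fB_e$ span $F\otimes_AW^{H,la}$.
\end{proof}

\begin{prop}\label{prop:H1}
If $W$ satisfies \eqref{eq:finiterank}, then $H^1(\frg,W^{H,la})$ is finite dimensional. If moreover $Y$ is affine, all $H^i(\frg,W^{H,la})$ are finite dimensional.
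\end{prop}
\begin{proof}
Consider the Chevalley--Eilenberg complex of sheaves $\mathcal C^\bullet=\bigwedge^\bullet\frg^*\otimes\cW$ on $Y$. There is a spectral sequence
$$E_2^{a,b}=H^a(\frg,H^b(Y,\cW))\Rightarrow\mathbb H^{a+b}(Y,\mathcal C^\bullet).$$
By Theorem \ref{thm:homogeneous} its edge maps are maps $H^i(\frg,W^{H,la})\to\mathbb H^i(Y,\mathcal C^\bullet)$. They are injective for $i=1$, and bijective for all $i$ if $Y$ is affine. So it suffices to see that the hypercohomology is finite dimensional.

Let $\mathcal S$ be the kernel of the surjection $\cO_Y\otimes\frg\to T_Y$. It is a bundle of Lie algebras acting $\cO_Y$-linearly on $\cW$. Filter $\mathcal C^\bullet$ by the powers of the ideal generated by $\Omega^1_Y\subset\cO_Y\otimes\frg^*$. The $a$-th graded piece is $\Omega_Y^a\otimes\bigwedge^{\bullet-a}\mathcal S^\vee\otimes\cW$, with cohomology sheaves $\Omega^a_Y\otimes\mathcal H^b(\mathcal S,\cW)$. The next differential is the de Rham differential of an integrable connection on the coherent sheaf $\mathcal H^b(\mathcal S,\cW)$. This gives the Hochschild--Serre spectral sequence
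$$H^a_{\mathrm{dR}}(Y,\mathcal H^b(\mathcal S,\cW))\Rightarrow\mathbb H^{a+b}(Y,\mathcal C^\bullet).$$
On a smooth variety in characteristic zero, a coherent sheaf with integrable connection has finite dimensional de Rham cohomology, because direct images preserve holonomicity \cite[Theorem 3.2.3]{HTT08}.
\end{proof}

\section{Main results}
\subsection{Vanishing and non-vanishing}
\begin{thm}\label{thm:vanishing}
Let $Z$ be a $\fB_e$-representation, or the space of sections of an equivariant bundle with positive slopes, or $\fB_{e,E}$ for some $E\subset K$. Then $Z$ is $H$-acyclic and $Z^{H,R^ila}=0$ for $i\geq2$. If $Z=\fB_e\otimes V$ for a $p$-adic representation $V$, there is an exact sequence
$$0\to V^H\to Z^{H,la}\to(\Bdr/\Bdr^+\otimes V)^{H,la}\to H^1(H,V)^{la}\to Z^{H,R^1la}\to0.$$
\end{thm}
\begin{proof}
Let first $Z=\fB_e\otimes V$. Taking the colimit in Lemma \ref{lem:admissible} gives an exact sequence
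$$0\to V^H\to Z^H\to(\Bdr/\Bdr^+\otimes V)^H\to H^1(H,V)\to0.$$
All terms other than $Z^H$ are la-acyclic, by (A1), (A3) and Proposition \ref{prop:acyclic}. This gives the vanishing and the exact sequence.

Every $\fB_e$-representation is a direct summand of a successive extension of representations $\fB_e\otimes V$ \cite[Proposition 3.8 and its corollary]{Fon20}. Taking $H$-invariants is exact on $\fB_e$-representations by Lemma \ref{lem:H}, so the vanishing holds for all of them. If $Z=H^0(X,\cE)$ where $\cE=(W,M)$ has positive slopes, use the exact sequence $0\to Z^H\to W^H\to(\Wdr/M)^H\to0$, whose last term is la-acyclic. Finally, $\fB_{e,E}$ is the union of the spaces of sections of the push-forwards of $\cO(n\infty_E)$ to $X$ for $n\geq1$, and these have positive slope.
\end{proof}

For such $Z$ we follow the truncation argument of \cite[\S5]{Ste24}. There is a distinguished triangle $Z^{H,la}\to Z^{H,Rla}\to Z^{H,R^1la}[-1]$. By (A2) and Hochschild--Serre, the $\Gamma_L$-cohomology of the middle term is the $G_L$-cohomology of $Z$. For every finite subextension $L/K$ of $K_\infty$ we obtain a long exact sequence
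\begin{equation}\label{eq:long}
\begin{aligned}
0\to H^1(\Gamma_L,Z^{H,la})&\to H^1(G_L,Z)\to H^0_{an}(\Gamma_L,Z^{H,R^1la})\\
\to H^2(\Gamma_L,Z^{H,la})&\to H^2(G_L,Z)\to H^1_{an}(\Gamma_L,Z^{H,R^1la})\to\cdots,
\end{aligned}
\end{equation}
in which the first map is inflation.

\begin{thm}\label{thm:nonvanishing}
Let $Z$ be a $\fB_e$-representation of rank $h$, or the space of sections of an equivariant bundle of rank $h$ with positive slopes. There is a constant $c$ such that
$$\dim H^0_{an}(\Gamma_L,Z^{H,R^1la})\geq h[L:\QQ_p]-c$$
for all finite subextensions $L/K$ of $K_\infty$. In particular $Z^{H,R^1la}$ is infinite dimensional if $h\geq1$.
\end{thm}
\begin{proof}
By \eqref{eq:long} and Lemma \ref{lem:GK}(ii), it suffices to bound the dimension of the image of $H^1(\Gamma_L,Z^{H,la})$ in $H^1(G_L,Z)$ independently of $L$. For sections of a bundle, $Z^{H,la}$ is finite dimensional by Theorem \ref{thm:finite}, and $c=\dim H^1(\frg,Z^{H,la})$ works by (A4).

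Let $Z$ be a $\fB_e$-representation. Let $K'_\infty$ be the compositum of $K_\infty$ with the fields cut out by all continuous characters $G_K\to\QQ_p^\times$. By local class field theory it is again a $p$-adic Lie extension of $K$. We mark the objects attached to it with a prime. The inflation map factors through $H^1(\Gamma'_L,Z^{H',la})$, which is a subspace of $H^1(\frg',Z^{H',la})$ by Theorem \ref{thm:finite} and (A4). The latter space does not depend on $L$. It is finite dimensional by Lemma \ref{lem:cramer} and Proposition \ref{prop:H1}.
\end{proof}

By \cite{Fon20}, every almost $\CC_p$-representation $Z$ of $G_K$ lies in a canonical exact sequence
$$0\to H^1(X,\cE^-)\to Z\to H^0(X,\mathcal F)\to0.$$
Here $\cE^-$ is an equivariant bundle with negative slopes, and $\mathcal F$ is an equivariant coherent sheaf such that $\mathcal F/\mathcal F_{\mathrm{tors}}$ has non-negative slopes. Let $\cE^+\subset\mathcal F/\mathcal F_{\mathrm{tors}}$ be the part of positive slope.

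\begin{thm}\label{thm:almost}
We have $Z^{H,R^ila}=0$ for $i\geq2$. The space $Z^{H,R^1la}$ is zero if $\cE^+=0$, and infinite dimensional otherwise.
\end{thm}
\begin{proof}
Write $\cE^-=(W,M)$. For $n\gg0$ the bundle $\cE^-(n\infty)$ has positive slopes, and
$$0\to H^0(X,\cE^-(n\infty))\to t^{-n}M/M\to H^1(X,\cE^-)\to0$$
is exact. By Lemma \ref{lem:H}, Proposition \ref{prop:acyclic} and Theorem \ref{thm:vanishing}, the space $H^1(X,\cE^-)$ is $H$-acyclic with la-acyclic invariants. The same then holds for the preimage $Z_1\subset Z$ of $H^0(X,\mathcal F_{\mathrm{tors}})$. Let $Z_1\subset Z_2\subset Z$ be defined by $Z_2/Z_1=H^0(X,\cE^+)$. Then $Z_2^{H,R^ila}=H^0(X,\cE^+)^{H,R^ila}$ for $i\geq1$. The quotient $Z^H/Z_2^H$ is finite dimensional. So for $i\geq1$ the map $Z_2^{H,R^ila}\to Z^{H,R^ila}$ is surjective with finite dimensional kernel. Now apply Theorems \ref{thm:vanishing} and \ref{thm:nonvanishing}.
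\end{proof}

\subsection{Analytic cohomology}
We include the rings $\fB_{e,E}$, which are the natural ones in Lubin--Tate theory. The case $E=\QQ_p$ is the one stated in Theorem \ref{thm:1}.

\begin{thm}\label{thm:cohomology}
Let $E\subset K$ be a finite extension of $\QQ_p$. Put $A_E:=\fB_{e,E}^{H,la}$ and $R_E:=\fB_{e,E}^{H,R^1la}$.
\begin{enumerate}[(i)]
\item We have $H^i_{an}(\Gamma,R_E)\cong H^{i+2}(\Gamma,A_E)$ for $i\geq1$, and an exact sequence
$$0\to H^1(\Gamma,A_E)\to H^1(G_K,E)\to H^0_{an}(\Gamma,R_E)\to H^2(\Gamma,A_E)\to0.$$
\item If $\frg$ is a product of a semisimple and a nilpotent Lie algebra, then $H^i(\Gamma,E)\to H^i(\Gamma,A_E)$ is bijective for all $i$. Hence, with $b_i=\dim H^i(\Gamma,\QQ_p)$,
$$\dim_EH^i_{an}(\Gamma,R_E)=\begin{cases}[K:\QQ_p]+1-b_1+b_2&\text{if }i=0,\\ b_{i+2}&\text{if }i\geq1.\end{cases}$$
\item If $Y$ is affine, for instance if $\frg$ is solvable, then all $H^i_{an}(\Gamma,R_{\QQ_p})$ are finite dimensional.
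\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is \eqref{eq:long} for $Z=\fB_{e,E}$ and $L=K$, combined with Lemma \ref{lem:GK}(i).

For (ii) write $\frg=\mathfrak l\times\mathfrak n$ with $\mathfrak l$ semisimple and $\mathfrak n$ nilpotent. By Theorem \ref{thm:finite}, $A_E/E$ is a union of finite dimensional representations $N$. By \eqref{eq:fundamental} each $N$ embeds into $\Bdr/\Bdr^+$. No non-zero vector there is fixed by an open subgroup of $G_K$, so $N^{\frg}=0$. Decompose $N=N^{\mathfrak l}\oplus\mathfrak lN$ as a $\frg$-module. Then $H^*(\mathfrak l,\mathfrak lN)=0$ by Whitehead's theorem. Also $H^*(\mathfrak n,N^{\mathfrak l})=0$, because a finite dimensional module without invariants over a nilpotent Lie algebra has no cohomology \cite{Dix55}. By Hochschild--Serre, $H^*(\frg,N)=0$. So $H^*(\Gamma,A_E/E)=0$ by (A4), and the dimensions follow from (i).

Part (iii) follows from (i), (A4) and Proposition \ref{prop:H1}. If $\frg$ is solvable then so is $\bG^\circ$, and homogeneous spaces of connected solvable linear algebraic groups are affine.
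\end{proof}

Our last result shows that some hypothesis is needed even for finite dimensionality.

\begin{thm}\label{thm:example}
Let $E/\QQ_p$ be quadratic and $K\supsetneq E$. There is a Galois extension $K_\infty/K$ with $\Gamma$ open in $\operatorname{SL}_2(E)\ltimes E^2$ such that $H^0_{an}(\Gamma,\fB_e^{H,R^1la})$ is infinite dimensional.
\end{thm}
\begin{proof}
In this proof $\bG$ denotes the Weil restriction to $\QQ_p$ of the group of matrices in $\operatorname{SL}_{3,E}$ with last row $(0,0,1)$. Let $\epsilon_{ij}$ be the matrix units, and let $\bS\subset\bG$ be the subgroup of matrices $1+a\epsilon_{12}+b\epsilon_{13}$.

\emph{Step 1: two additive characters.} The map $\Hom_{cts}(G_K,\QQ_p)\to H^1(G_K,\Bdr^+)=H^1(G_K,\CC_p)\cong K$ has as its kernel the line of unramified characters (\cite{Tat67}, \cite{Sen80}). By counting dimensions it is surjective. Choose a $\QQ_p$-linear section $a\mapsto\lambda_a$. Write $E=\QQ_p(\alpha)$ and pick $\beta\in K\setminus E$. The $E$-valued characters
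$$\eta_1:=\lambda_\alpha-\alpha\lambda_1,\qquad\eta_2:=\lambda_{\alpha\beta}-\alpha\lambda_\beta$$
vanish in $H^1(G_K,\Bdr^+)$. So there are $z_i\in\Bdr^+$ with $g(z_i)=z_i-\eta_i(g)$. As $1,\alpha,\beta,\alpha\beta$ are linearly independent over $\QQ_p$, the homomorphism $\sigma:=1+\eta_1\epsilon_{12}+\eta_2\epsilon_{13}\colon G_K\to\bS(\QQ_p)$ has open image.

\emph{Step 2: a representation.} Let $G_K$ act on $E^3=\bigoplus Ee_i$ through $\sigma$. The vectors $e_1$, $e_2+z_1e_1$ and $e_3+z_2e_1$ in $\Bdr^+\otimes_EE^3$ are invariant. Let $\cV$ be the equivariant bundle on $X_E$ given by $\fB_{e,E}\otimes_EE^3$ and the lattice with basis
$$te_1,\qquad t^{-1}(e_2+z_1e_1),\qquad e_3+z_2e_1.$$
The standard flag induces subbundles $\cV_1\subset\cV_2\subset\cV$ with successive quotients $\cO(-\infty_E)$, $\cO(\infty_E)$ and $\cO$. A splitting of $\cV_2\to\cO(\infty_E)$ would be unique, hence equivariant. This is impossible, because $\eta_1\neq0$ in $H^1(G_K,\fB_{e,E})=H^1(G_K,E)$. So $\cV_2$ has no line subbundle of positive degree, and is trivial. Since $H^1(X_E,\cO)=0$, the bundle $\cV$ is trivial as well.

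Choose a basis $v_1,v_2,v_3$ of $H^0(X_E,\cV)$ with $v_1,v_2\in\cV_2$, $v_1\wedge v_2=e_1\wedge e_2$ and $v_3\equiv e_3$ modulo $\cV_2$. The matrix $Q$ with columns $v_j$ lies in $\bG(\fB_e)$. The action on $H^0(X_E,\cV)$ is a continuous homomorphism $\rho\colon G_K\to\bG(\QQ_p)$ with
\begin{equation}\label{eq:Q}
\sigma(g)\,g(Q)=Q\,\rho(g).
\end{equation}
Let $K_\infty$ be the field cut out by $\rho$, and let $(x_1,x_2,y)$ be the second row of $Q$. The sections $x_1,x_2$ generate $\cO(\infty_E)$, so they are linearly independent over $E$. Then $x_1^2,x_1x_2,x_2^2$ are linearly independent too, since $\overline{\QQ}_p\otimes\fB_e$ is a domain.

For an algebraic representation $N$ of $\bG$, let $N_\sigma$ and $N_\rho$ be the two resulting representations of $G_K$. Let $L/K$ be finite. As $N_\sigma$ is unipotent, Lemma \ref{lem:GK}(i) gives $(\fB_e\otimes N_\sigma)^{G_L}=N_\sigma^{G_L}=N^{\bS}$. By \eqref{eq:Q} it follows that
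\begin{equation}\label{eq:invariants}
(\fB_e\otimes N_\rho)^{G_L}=Q^{-1}N^{\bS}.
\end{equation}

\emph{Step 3: $\rho$ has open image.} Let $\bG_1\subset\bG$ be the Zariski closure of the image. By Chevalley's theorem it is the stabiliser of a line $\ell$ in some $N$. Now $\fB_e\otimes\ell\subset\fB_e\otimes N_\rho\cong\fB_e\otimes N_\sigma$ has a non-zero equivariant map to $\fB_e$, which is an isomorphism by (C3). So $\fB_e\otimes\ell$ is generated by an invariant vector, and $Q^{-1}\bS Q$ fixes this vector by \eqref{eq:invariants}. Hence $\fB_e\otimes\Lie\bG_1$ contains all $E$-multiples of
\begin{align*}
Q^{-1}\epsilon_{13}Q&=x_2\epsilon_{13}-x_1\epsilon_{23},\\
Q^{-1}\epsilon_{12}Q&=x_1x_2(\epsilon_{11}-\epsilon_{22})+x_2^2\epsilon_{12}-x_1^2\epsilon_{21}+y(x_2\epsilon_{13}-x_1\epsilon_{23}).
\end{align*}
Write a linear form on $\Lie\bG$ vanishing on $\Lie\bG_1$ as $\operatorname{Tr}_{E/\QQ_p}\circ\,\phi$, with $\phi$ linear over $E$. Then $\phi$ kills both displayed elements, and the independence statements of Step 2 give $\phi=0$. Thus $\bG_1=\bG$, so $\Lie\bG$ is the algebraic hull of $\frg$. A Lie algebra and its algebraic hull have the same derived algebra \cite[Corollary 7.9]{Bor91}, and $\Lie\bG$ is perfect. Hence $\frg=\Lie\bG$. In particular $\dim\Gamma=10$, and $K_\infty/K$ is infinitely ramified.

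\emph{Step 4: the ring $A$.} For $f\in\cO(\bS\backslash\bG)$, equation \eqref{eq:Q} gives $g(f(Q))=f(Q\rho(g))$. So $f\mapsto f(Q)$ is an equivariant map $\cO(\bS\backslash\bG)\to A$. It is injective because $\Gamma$ is Zariski dense.

It is also surjective. By Theorem \ref{thm:finite}, $A$ is a union of finite dimensional representations $V$. Every finite dimensional representation of $\frg$ integrates to $\bG$, because $\frg$ is perfect and the Levi factor of $\bG$ is simply connected. So $V^*\cong N_\rho$ as representations of some $G_L$. By \eqref{eq:invariants} the inclusion $V\subset\fB_e$ is given by $Q^{-1}\nu$ for some $\nu\in N^{\bS}$. Thus each $v\in V$ is the value at $Q$ of the function $g\mapsto\langle v,g^{-1}\nu\rangle$ on $\bS\backslash\bG$.

The second row identifies $\bS\backslash\bG$ with the Weil restriction of $(\mathbb A^2\setminus\{0\})\times\mathbb A^1$. Therefore
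$$E\otimes A=E[x_1,x_2,y,\bar x_1,\bar x_2,\bar y]$$
is a polynomial ring in six variables, where the bar denotes conjugation on $E$.

\emph{Step 5: invariants in $R=\fB_e^{H,R^1la}$.} The space $V_0:=Ex_1+Ex_2$ is $\Gamma$-stable, and $g(y)-y\in V_0$ for all $g\in\Gamma$. Since $\det Q=1$, the multiplication map $(E\otimes\fB_e)\otimes_EV_0\to E\otimes\fB_e$ is surjective. Its kernel is free on $x_2\otimes x_1-x_1\otimes x_2$, which is invariant because $\det\rho=1$. We obtain an exact sequence of $\fB_e$-representations
$$0\to E\otimes\fB_e\to\fB_e\otimes V_0\to E\otimes\fB_e\to0.$$
It remains exact on $H$-invariants by Lemma \ref{lem:H}. Taking derived analytic vectors gives an exact sequence $A\otimes V_0\to E\otimes A\to E\otimes R$. Hence $(E\otimes A)/(x_1,x_2)$ embeds into $E\otimes R$. The classes of $1,y,y^2,\dots$ in this quotient are linearly independent and fixed by $\Gamma$.
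\end{proof}

\begin{rem}
We do not claim that the bound in Theorem \ref{thm:finite} is optimal. We also do not know whether $A=\cO(Y)$ is always a finitely generated algebra, as $Y$ need not be affine.
\end{rem}

\end{document}
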